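# Round the step down: a short proof of dual half-integrality for uncrossable cut cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg and Kumar proved that an uncrossable cut cover problem with integer costs has a cover whose cost is at most twice the value of a half-integral dual solution. We give a short, self-contained proof. We run the classical primal-dual algorithm with one change: each dual step is rounded down to a multiple of 1/2, and the edge that limited the step is bought even if it is not tight. The final edges split into classes. Each class exceeds an integer budget by at most 1/2, and since its cost is an integer, it does not exceed the budget at all.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph, possibly with loops and parallel edges. An edge *crosses* $S\subseteq V$ if exactly one of its ends lies in $S$, and $\delta(S)$ is the set of such edges. An edge set *covers* a family $\mathcal U\subseteq 2^V$ if every member of $\mathcal U$ is crossed by one of its edges. The family is *uncrossable* if $\emptyset,V\notin\mathcal U$ and, for all $A,B\in\mathcal U$,

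$$A\cap B,\ A\cup B\in\mathcal U\qquad\text{or}\qquad A\setminus B,\ B\setminus A\in\mathcal U .$$

Equivalently, $\mathcal U=\{S:f(S)=1\}$ for an uncrossable requirement function $f:2^V\to\{0,1\}$. We do not assume that $\mathcal U$ is closed under complements. As usual, an algorithm accesses $\mathcal U$ through an oracle that, given $J\subseteq E$, lists the inclusion-minimal sets among the members of $\mathcal U$ crossed by no edge of $J$.

**Theorem 1 (Garg and Kumar [2]).** *Let $c:E\to\mathbb Z_{\ge0}$, and let $\mathcal U$ be an uncrossable family covered by $E$. One can find in polynomial time a cover $F\subseteq E$ of $\mathcal U$ and values $y_S\in\frac12\mathbb Z_{\ge0}$, $S\in\mathcal U$, such that*

$$\sum_{S:\,e\in\delta(S)}y_S\le c(e)\quad\text{for all }e\in E,\qquad\text{and}\qquad c(F)\le 2\sum_{S\in\mathcal U}y_S .$$

### Previous work

Williamson, Goemans, Mihail and Vazirani [7], building on [1, 4], proved this statement with real-valued $y$. Their algorithm (WGMV) can produce duals that are not half-integral [2]. Garg, Kumar and Sebő [3] applied it to multiflows whose supply and demand graphs have a planar union. They bounded the ratio of minimum multicut to maximum flow by 2 for fractional flows and by 4 for half-integral flows. Theorem 1 improves the latter bound to 2, which is best possible [2, 3].

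The only earlier proof of Theorem 1 that I know is the one in [2]. It has three parts.

1. An inner loop is added to WGMV. It lowers edge costs by 1/2 so that all edges leaving an active set have the same parity.
2. A stronger analysis of WGMV is developed, using token redistribution and "critical" sets in the laminar family of all minimal unsatisfied sets met during the run.
3. A marking and unmarking scheme pays for the cost reductions by carrying credit from the first iteration to later ones.

More recent work on WGMV, such as [5, 6], treats wider classes of families with real-valued duals.

### What is new

The theorem is Garg and Kumar's. The algorithm and proof below are new, and they use none of the three parts above.

- The algorithm is WGMV with a floor in the step size. It changes no costs and tracks no parities.
- The analysis is the classical count of nodes in a witness tree, followed by one new step (Section 4). We partition $F$ into classes so that each class has at most one non-tight edge and an integer share of the total budget $2\sum_S y_S$.

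Reverse deletion, witness sets and the witness tree come from [7]. Lemma 3 is a version of that tree which is consistent across iterations. Allowing an edge to be underpaid by 1/2 is in the spirit of the cost reductions of [2]. The proof of Theorem 1 relies on no cited result.

## 2. The algorithm

Start with $y=0$. The *slack* of an edge is $s(e)=c(e)-\sum_{S:\,e\in\delta(S)}y_S$.

**Growth.** For $i=1,2,\dots$, do the following.

1. Let $\mathcal U_i$ consist of the members of $\mathcal U$ crossed by none of $e_1,\dots,e_{i-1}$. If $\mathcal U_i$ is empty, put $m=i-1$ and stop.
2. Let $\mathcal C_i$ be the set of inclusion-minimal members of $\mathcal U_i$, called *cores*. Let $d_i(e)$ be the number of cores that $e$ crosses.
3. Among the edges with $d_i(e)>0$, choose $e_i$ minimizing $s(e)/d_i(e)$. Put
$$n_i=\left\lfloor \frac{2s(e_i)}{d_i(e_i)}\right\rfloor,$$
and add $n_i/2$ to $y_C$ for every $C\in\mathcal C_i$.

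**Reverse deletion.** Start with $F=\{e_1,\dots,e_m\}$. For $i=m,\dots,1$, delete $e_i$ from $F$ if the remaining edges still cover $\mathcal U$. Return $F$ and $y$.

Without the floor, this is WGMV. Note that $n_i$ may be zero.

We first record three standard facts. A set $S$ *splits* $X$ if $X$ meets both $S$ and $V\setminus S$. Let $\mathcal U_i^*$ consist of the members of $\mathcal U_i$ and their complements. We repeatedly use that an edge crossing $A\cap B$, $A\cup B$ or $A\setminus B$ must cross $A$ or $B$.

**Lemma 2.**

(a) *$\mathcal U_i$ is uncrossable.*

(b) *No member of $\mathcal U_i^*$ splits a core in $\mathcal C_i$. In particular, these cores are pairwise disjoint, so $d_i(e)\le2$ for every edge $e$.*

(c) *If $A,B\in\mathcal U_i^*$, then $A\cap B\in\mathcal U_i^*$ or $A\setminus B\in\mathcal U_i^*$.*

*Proof.* Part (a) follows from the observation just made.

For (b), suppose $S$ splits a core $C$. After complementing if necessary, $S\in\mathcal U_i$. By (a), $C\cap S$ or $C\setminus S$ is in $\mathcal U_i$, contradicting the minimality of $C$.

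For (c), consider the two pairs $\{A\cap B,\ V\setminus(A\cup B)\}$ and $\{A\setminus B,\ B\setminus A\}$. If $A,B\in\mathcal U_i$, then by (a) one of the pairs lies in $\mathcal U_i^*$. Complementing $A$ or $B$ only exchanges the two pairs, so the same holds for all $A,B\in\mathcal U_i^*$. ∎

Step 3 is always possible because $E$ covers $\mathcal U$. The choice of $e_i$ keeps every slack nonnegative, $y$ is half-integral, and $F$ covers $\mathcal U$. Each $e_i$ crosses a set that no earlier chosen edge crosses, so $e_1,\dots,e_m$ form a forest and $m<|V|$. Thus the algorithm runs in polynomial time, with at most $2|V|$ oracle calls.

It remains to bound $c(F)$. Iteration $i$ replaces the integer $2s(e_i)$ by its remainder modulo $d_i(e_i)$. Call this remainder $r(e_i)$. The slack of $e_i$ never changes again, since $e_i$ crosses no later core. Hence

$$2c(e)=r(e)+\sum_{i=1}^m n_i\,d_i(e)\qquad(e\in F),\tag{1}$$

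where

$$r(e_i)\in\{0,1\},\qquad\text{and}\qquad r(e_i)=0\ \text{ if }\ d_i(e_i)=1.\tag{2}$$

## 3. The witness trees

Let $F_i=F\cap\{e_i,\dots,e_m\}$, so $F_{m+1}=\emptyset$. An edge set forms a *tree on a partition* of $V$ if shrinking each part to a single node turns it into a spanning tree. We regard the nodes as subsets of $V$. Deleting an edge of such a tree divides $V$ into two sets, the *sides* of that edge.

**Lemma 3.** *There are trees $T_1,\dots,T_{m+1}$, each on a partition of $V$, such that $T_i$ has edge set $F_i$ and:*

(a) *the sides of every edge of $T_i$ belong to $\mathcal U_i^*$;*

(b) *for $i\le m$, the tree $T_{i+1}$ is $T_i$ with $e_i$ contracted if $e_i\in F$, and $T_{i+1}=T_i$ otherwise.*

*Proof.* Let $T_{m+1}$ be the single node $V$, and work backwards. If $e_i\notin F$, take $T_i=T_{i+1}$. This satisfies (a) because $\mathcal U_{i+1}^*\subseteq\mathcal U_i^*$.

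Suppose $e=e_i\in F$. Call $W\in\mathcal U_i^*$ a *witness* if $e$ is the only edge of $F$ that crosses $W$. Reverse deletion kept $e$, so some member of $\mathcal U$ is crossed by no edge of $\{e_1,\dots,e_{i-1}\}\cup F_{i+1}$. This member is a witness. The complement of a witness is also a witness.

By (a), none of $e_1,\dots,e_i$ crosses a side of an edge of $T_{i+1}$. In particular, both ends of $e$ lie in one node $X$ of $T_{i+1}$. Call the components of $T_{i+1}-X$, viewed as subsets of $V$, *branches*. Each branch $B$ is a side of the tree edge $g_B$ that attaches it to $X$. Therefore $B\in\mathcal U_i^*$, and $g_B$ is the only edge of $F$ that crosses $B$.

Choose a witness $W$ that splits as few branches as possible. Suppose it splits a branch $B$. The edge $g_B$ does not cross $W$, so after complementing $W$ if necessary, $g_B$ has no end in $W$. The only edges of $F$ that could cross $W\cap B$ or $W\setminus B$ are $e$ and $g_B$, and $g_B$ crosses neither set. Since $e$ has no end in $B$, no edge of $F$ crosses $W\cap B$. But $F$ covers $\mathcal U_i^*$, so $W\cap B\notin\mathcal U_i^*$, and Lemma 2(c) gives $W\setminus B\in\mathcal U_i^*$. This set must then be crossed by $e$. It is a witness that splits fewer branches, a contradiction.

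So $W$ splits no branch. Form $T_i$ by replacing $X$ with the two nodes $X\cap W$ and $X\setminus W$, which $e$ joins. No $g_B$ crosses $W$, so the branches inside $W$ attach to $X\cap W$ and the others attach to $X\setminus W$. Thus the sides of $e$ are $W$ and $V\setminus W$. All other edges keep their sides. ∎

Fix $i\le m$. Call a node of $T_i$ *live* if it contains a member of $\mathcal U_i$ (equivalently, a core in $\mathcal C_i$), and *dead* otherwise. Let $\mathcal D_i$ be the set of dead nodes of degree at least two.

By Lemmas 2(b) and 3(a), every core lies inside a single node. If an edge crosses a core, then one of its ends lies in that core, and hence in a live node. Since the cores are disjoint,

$$d_i(e)\le\text{the number of live end nodes of }e\text{ in }T_i\qquad(e\in F_i).\tag{3}$$

At most one leaf of $T_i$ is dead. Indeed, if $X$ and $Y$ are distinct dead leaves, then $V\setminus X,\ V\setminus Y\in\mathcal U_i$ by Lemma 3(a). The union of these two sets is $V\notin\mathcal U_i$. So their differences, $Y$ and $X$, belong to $\mathcal U_i$, a contradiction.

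As $F_i$ covers the nonempty family $\mathcal U_i$, the tree has $|F_i|+1\ge2$ nodes. At most $|\mathcal C_i|$ are live, at most one is a dead leaf, and the rest are in $\mathcal D_i$. Hence

$$|F_i|-|\mathcal D_i|\le|\mathcal C_i|.\tag{4}$$

## 4. Proof of Theorem 1

If every remainder $r(e)$ were zero, then (1), (3) and (4) would already give the theorem. This is the classical analysis. To remove the remainders, we do the same count one class at a time. Below, "earlier" and "later" refer to the order $e_1,\dots,e_m$.

**The classes.** Let $e_j\in F$. Since $d_j(e_j)\ge1$, inequality (3) shows that $e_j$ has at most one dead end node in $T_j$. If it has an end node in $\mathcal D_j$, draw an arrow from $e_j$ to the earliest other edge of $T_j$ at that node.

Each edge has at most one outgoing arrow, and arrows lead to later edges. So following arrows from any edge of $F$ ends at a unique *sink*, an edge with no outgoing arrow. Put two edges in the same *class* if they have the same sink. The classes have two properties.

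**(A)** *Every class $K$ satisfies $\sum_{e\in K}r(e)\le1$.*

If $e_j$ has an outgoing arrow, then $d_j(e_j)=1$ by (3), so $r(e_j)=0$ by (2). Only the sink of $K$ can contribute to the sum, and it contributes at most 1.

**(B)** *For every $i\le m$ and $X\in\mathcal D_i$, the two earliest edges of $T_i$ at $X$ are in the same class.*

Let $e_j$ be the earliest edge at $X$. No edge at $X$ is contracted in passing from $T_i$ to $T_j$, so $X$ is a node of $T_j$ with the same incident edges. It is still dead because $\mathcal U_j\subseteq\mathcal U_i$. Hence $X\in\mathcal D_j$, and $e_j$ has an arrow to the second earliest edge at $X$.

**The count.** Assign each $X\in\mathcal D_i$ to the class given by (B). Let $a_i(K)$ be the number of nodes of $\mathcal D_i$ assigned to the class $K$.

The edges of $K\cap F_i$ have $2|K\cap F_i|$ ends, and at least $2a_i(K)$ of these ends lie in dead nodes of $T_i$. Every edge $e\in K\setminus F_i$ has $d_i(e)=0$. So (3) gives

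$$\sum_{e\in K}d_i(e)\le2\bigl(|K\cap F_i|-a_i(K)\bigr).$$

Combining this with (1) and (A), we get

$$c(K)\le\frac12+\sum_{i=1}^m n_i\bigl(|K\cap F_i|-a_i(K)\bigr).$$

Both $c(K)$ and the sum on the right are integers, so the term $\frac12$ can be dropped. Summing over all classes and applying (4),

$$c(F)\le\sum_{i=1}^m n_i\bigl(|F_i|-|\mathcal D_i|\bigr)\le\sum_{i=1}^m n_i|\mathcal C_i|=2\sum_{S\in\mathcal U}y_S .$$

This proves Theorem 1. ∎

**Remark.** If $\mathcal U$ is nonempty and closed under complements, then no leaf is dead, and the right side of (4) improves to $|\mathcal C_i|-1$. Let $k=|\mathcal C_1|$. The cores in $\mathcal C_i$ are disjoint and each contains a core in $\mathcal C_1$, so $|\mathcal C_i|\le k$. The same proof then gives $c(F)\le(2-2/k)\sum_S y_S$.

## 5. The multiflow consequence

For completeness we derive the application given in [2]. The reduction is due to Garg, Kumar and Sebő [3].

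Let $G$ be a supply graph with nonnegative integer capacities $c$, and let $H$ be a loopless demand graph on the same vertices. A *demand path* is a path in $G$ joining the ends of an edge of $H$. A *multiflow* assigns nonnegative weights to demand paths so that the weight through each edge is at most its capacity. Its *value* is the total weight. A *multicut* is a set of supply edges that meets every demand path.

**Corollary 4 ([2]).** *If $G+H$ is planar, one can find in polynomial time a half-integral multiflow and a multicut whose capacity is at most twice the value of the flow.*

*Proof.* Embed $G+H$ in the plane and identify each edge with its dual edge. For a set $S$ of faces, let $h(S)$ be the number of demand edges crossing $S$ in the dual graph. Put $\mathcal U=\{S:h(S)=1\}$.

*The family is uncrossable.* Let $A,B\in\mathcal U$. Modulo 2, $h$ is additive on disjoint sets. So $h(A\cap B)$ and $h(A\cup B)$ have one parity, while $h(A\setminus B)$ and $h(B\setminus A)$ have the other. Counting edge by edge, each of these two pairs has sum at most $h(A)+h(B)=2$. Both numbers in the odd pair therefore equal 1.

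*The supply edges cover it.* For $S\in\mathcal U$, the edges of $G+H$ that cross $S$ in the dual form a subgraph of $G+H$ with all degrees even. Its unique demand edge lies on a cycle of this subgraph. The rest of that cycle is a demand path $P_S$, and all edges of $P_S$ cross $S$.

*The oracle is efficient.* Given a set $J$ of supply edges, let $D$ be the spanning subgraph of the dual with edge set $J\cup E(H)$. Suppose $S\in\mathcal U$ is not crossed by $J$. Its demand edge $g$ is then a bridge of $D$, and $S$ contains the component of $D-g$ at one end of $g$. That component is itself a member of $\mathcal U$ not crossed by $J$. So the minimal such sets are found among at most $2|E(H)|$ candidates.

Apply Theorem 1 to the supply edges in the dual graph, obtaining $F$ and $y$. Send $y_S$ units along $P_S$ for each $S$ with $y_S>0$. The edge constraints on $y$ make this a half-integral multiflow, and its value is $\sum_S y_S\ge c(F)/2$.

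Finally, any demand path $P$ forms a cycle with its demand edge. The faces inside this cycle form a member of $\mathcal U$, and the supply edges crossing it are exactly those of $P$. Hence $F$ meets $P$, so $F$ is a multicut. ∎
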